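\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Dir}{\mathcal{D}}

\begin{document}

\title[Constraints from linear Dirac operators]{Constraints on families of smooth 4-manifolds from linear Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Baraglia's families version of Donaldson's diagonalisation theorem in which all of the analysis is linear. The curvature equation of Seiberg-Witten theory is replaced by an explicit formula, which assigns to each spinor a connection from a bounded finite dimensional family. The Weitzenb\"ock formula then yields a nowhere vanishing section of a vector bundle over a projective bundle, and the theorem follows from the vanishing of its Euler class. The same construction proves Baraglia's constraints on spin families, including the families $10/8$ theorem.
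\end{abstract}

\maketitle

\section{Introduction}

In \cite{bar} Baraglia extended the theorems of Donaldson \cite{don} and Furuta \cite{fur} to smooth families of $4$-manifolds. His proof, and the account in Konno's recent survey \cite[\S 5]{kon}, start from the families Bauer-Furuta map \cite{bafu,szy,bako}. To construct that map one shows that the Seiberg-Witten map has bounded preimages of bounded sets, using a pointwise estimate, Sobolev multiplication and elliptic bootstrapping, and then passes to a finite dimensional approximation. The constraints are extracted by restricting equivariant Thom classes to the fixed point set.

In this paper we give a simpler proof, with two main advantages. Firstly, it needs no compactness or regularity theorem for a nonlinear equation, no gauge fixing and no Sobolev embedding. The analytic inputs are the Weitzenb\"ock formula, the Hodge theorem and the index bundle of a family of linear operators. Secondly, there is no fixed point set to consider, and the main theorem is reduced to the vanishing of one ordinary Euler class.

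The setting is the following. Let $X$ be a closed, oriented, smooth $4$-manifold with a spin$^c$-structure $\mathfrak{s}$, and let $B$ be a compact smooth manifold. No assumption is made on $b_1(X)$. A \emph{spin$^c$-family with fibre $(X,\mathfrak{s})$} is a smooth fibre bundle $E\to B$ with fibre $X$, together with an orientation and a spin$^c$-structure on the vertical tangent bundle which restrict to the given ones on the fibres. It is a \emph{spin family} if this spin$^c$-structure comes from a spin structure. After choosing fibrewise metrics we have the bundle $H^+\to B$ of harmonic self-dual $2$-forms, of rank $b_+=b_+(X)$, and the index $D\in K^0(B)$ of the family of Dirac operators. By the index theorem $D$ has rank
\[
d=(c_1(\mathfrak{s})^2-\sigma(X))/8 .
\]

The Euler class $e(H^+)$ is taken with integer coefficients twisted by the orientation system of $H^+$. The Segre classes $s_j(D)$ are defined by $s(D)c(D)=1$, and are zero for $j<0$. We write $e^K(W)=\sum_k(-1)^k\wedge^kW^*$ for the $K$-theoretic Euler class of a complex bundle $W$, and a subscript $\C$ denotes $\otimes_\R\C$. The main theorem is the following.

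\begin{theorem}[{\cite[Theorem 1.1]{bar}}]\label{thm:main}
For every spin$^c$-family with fibre $(X,\mathfrak{s})$:
\begin{itemize}
\item[(i)] $e(H^+)s_j(D)=0$ for all $j>-d$. In particular, $e(H^+)\neq0$ implies $c_1(\mathfrak{s})^2\le\sigma(X)$.
\item[(ii)] $e^K(H^+_\C)\neq0$ implies $c_1(\mathfrak{s})^2\le\sigma(X)$.
\end{itemize}
\end{theorem}

We also obtain the two general constraints on spin families. Below, $\psi^2$ is the second Adams operation and $\wedge^*$ is the sum of all exterior powers.

\begin{theorem}[{\cite[Theorem 1.2]{bar}}]\label{thm:sw}
For a spin family with $\sigma(X)<0$, the Stiefel-Whitney classes of $H^+$ in degrees $b_+$, $b_+-1$ and $b_+-2$ all vanish.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{bar}}]\label{thm:108}
For a spin family, one can write $D=[V]-[V']$ with complex vector bundles $V,V'$ such that
\[
\wedge^*H^+_\C\otimes\wedge^*\psi^2(V')=\eta\cdot\wedge^*\psi^2(V)
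\]
for some $\eta\in K^0(B)$. If $e^K(H^+_\C)=0$, then $\eta$ can be chosen in $2K^0(B)$.
\end{theorem}

In \cite{bar} the last assertion is stated modulo torsion. The applications in \cite[\S 10]{bar}, to non-smoothable families and to the inclusion $Diff(X)\to Homeo(X)$, use gauge theory only through Theorems \ref{thm:main} and \ref{thm:sw}. We do not repeat the topological constructions given there.

All three theorems are deduced from the next one. The group $S^1$ acts on complex bundles by scalars and trivially on $H^+$. The group $Pin(2)=S^1\cup jS^1\subset\HH$ acts on quaternionic bundles by scalars, and $j$ acts on $H^+$ by $-1$.

\begin{theorem}\label{thm:map}
For every spin$^c$-family there exist an integer $n$, a complex vector bundle $V\to B$ of positive rank with $[V]-[\C^n]=D$, and a continuous $S^1$-equivariant map over $B$
\[
f:V\to\C^n\oplus H^+
\]
which vanishes only on the zero section. For a spin family the same holds with $V$ quaternionic, $\HH^n$ in place of $\C^n$ and $Pin(2)$ in place of $S^1$.
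\end{theorem}

The idea of the proof is as follows. Changing the connection by a $1$-form $a$ introduces a term $\langle da,q(\psi)\rangle$ into the Weitzenb\"ock formula, where $q(\psi)$ is the usual quadratic term in the spinor $\psi$. The Seiberg-Witten curvature equation serves to make this term positive. We achieve positivity more cheaply, by setting $a=\sum_k\langle d\alpha_k,q(\psi)\rangle\alpha_k$ for finitely many fixed $1$-forms $\alpha_k$ and $\|\psi\|_{L^2}=1$. Finitely many suffice, because the same formula controls the derivative of $q(\psi)$ in $L^1$. Since $a$ is then smooth and bounded by construction, there is nothing to bootstrap.

Several ingredients come from earlier work. The role of $q(\psi)$ in the Weitzenb\"ock formula is the basis of Seiberg-Witten theory \cite{wit}, and the pointwise bound on its derivative is used by LeBrun \cite{leb}. Extracting constraints from an equivariant finite dimensional map is the method of Furuta and Bauer-Furuta \cite{fur,bafu}. The Euler class argument is that of the parametrised Borsuk-Ulam theorem \cite{dol,crsi}, and Segre classes enter similarly in the families wall crossing formula \cite{liliu,bako}. The computations of Section \ref{sec:spin} follow those of Bryan \cite{bry} and Baraglia \cite{bar}. What is new, to our knowledge, is the construction of Section \ref{sec:map}. We make no claim that $f$ determines the Bauer-Furuta invariant.

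The paper is organised as follows. Section \ref{sec:setup} collects the linear analysis. We prove Theorem \ref{thm:map} in Section \ref{sec:map} and Theorem \ref{thm:main} in Section \ref{sec:constraints}. Section \ref{sec:spin} treats spin families.

\section{Setup}\label{sec:setup}

Fix smoothly varying metrics and spin$^c$-connections $\nabla$ on the fibres $X_b$ of $E$, and let $\Dir:\Gamma(X_b,S^+)\to\Gamma(X_b,S^-)$ be the Dirac operator. For a spin family we use the spin connection. Then $S^\pm$ are bundles of left $\HH$-modules, and both $\nabla$ and Clifford multiplication by real forms are $\HH$-linear.

All sections are smooth, and all forms, derivatives and integrals are taken along the fibres. We write $(\ ,\ )$ for the real pointwise inner product, $\langle\ ,\ \rangle$ and $\|\ \|$ for the real $L^2$ inner product and norm, and $\|u\|_{L^p_1}=\|u\|_{L^p}+\|\nabla u\|_{L^p}$. Constants never depend on $b\in B$.

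For a real $1$-form $a$, put $\nabla_a=\nabla+ia$ and $\Dir_a\psi=\Dir\psi+ia\cdot\psi$. For a section $\psi$ of $S^+$, define a real self-dual $2$-form $q(\psi)$ by
\[
(\omega,q(\psi))=(i\omega\cdot\psi,\psi)\qquad\text{for all }\omega\in\Lambda^2 .
\]
The map $\omega\mapsto i\omega\cdot{}$ identifies $\Lambda^+$ with the traceless Hermitian endomorphisms of $S^+$, and $i\omega\cdot{}$ has eigenvalues $\pm\sqrt2|\omega|$. Since $\nabla_a$ is unitary and compatible with Clifford multiplication, we have $(\omega,\nabla_vq(\psi))=2(i\omega\cdot(\nabla_a)_v\psi,\psi)$ for each tangent vector $v$. Hence, for every $a$,
\begin{equation}\label{equ:q}
|q(\psi)|=\sqrt2\,|\psi|^2,\qquad |\nabla q(\psi)|\le2\sqrt2\,|\psi|\,|\nabla_a\psi| .
\end{equation}
Also $q(z\psi)=|z|^2q(\psi)$ for $z\in\C$. In the spin case $q(j\psi)=-q(\psi)$, because $j$ is an isometry which anticommutes with $i$.

We use three standard facts.

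\smallskip
\noindent\emph{The Weitzenb\"ock formula} \cite[Chapter 5]{mor}. We have
\[
\|\Dir_a\psi\|^2=\|\nabla_a\psi\|^2+\langle R\psi,\psi\rangle+\langle da,q(\psi)\rangle,
\]
where the endomorphism $R$ is built from the scalar curvature and the curvature of the fixed connection, and does not depend on $a$. With $\kappa=\max_E|R|$, this gives
\begin{equation}\label{equ:weitz}
\|\nabla_a\psi\|^2+\langle da,q(\psi)\rangle\le\|\Dir_a\psi\|^2+\kappa\|\psi\|^2 .
\end{equation}

\noindent\emph{The Hodge theorem.} Let $\Pi$ be the $L^2$-projection onto $H^+$. Every section $\theta$ of $\Lambda^+$ over $E$ can be written as
\begin{equation}\label{equ:hodge}
\theta=\Pi\theta+d^+\alpha
\end{equation}
for a vertical $1$-form $\alpha$ on $E$. Indeed, one takes $\alpha=2d^*G\theta$, where $G$ is the Green's operator. Both $\Pi$ and $G$ vary smoothly with $b$, as the dimension of the harmonic space is constant \cite{kosp}.

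\smallskip
\noindent\emph{The index bundle} \cite[Proposition 2.2]{atsi}. Any finite list of sections of $S^-$ over $E$ can be extended to a list $\phi_1,\dots,\phi_n$ for which the map
\begin{equation}\label{equ:index}
\Gamma(X_b,S^+)\oplus\C^n\to\Gamma(X_b,S^-),\qquad(\psi,w)\mapsto\Dir\psi+\textstyle\sum_kw_k\phi_k
\end{equation}
is onto for every $b$. For any such list the kernels form a vector bundle $V$, topologised by $C^\infty$ convergence, with $[V]-[\C^n]=D$. In the spin case we let $w$ range over $\HH^n$, which amounts to using the list $\phi_k,j\phi_k$. Then $V$ is quaternionic and $[V]-[\HH^n]=D$.

\smallskip
The only other analysis we need is an elementary approximation lemma.

\begin{lemma}\label{lem:approx}
Let $\F$ be $\R$, $\C$ or $\HH$, and let $F\to E$ be an $\F$-vector bundle with a metric and a fibrewise connection. Let $p\in\{1,2\}$ and $\epsilon>0$. There are finitely many sections $\phi_k$ of $F$ and $\theta_k$ of $\mathrm{Hom}_\F(F,\F)$ over $E$ such that the operator
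\[
Tu=\sum_k\Big(\int_{X_b}\theta_k(u)\,dvol\Big)\phi_k
\]
satisfies $\|u-Tu\|_{L^p}\le\epsilon\|u\|_{L^p_1}$ for all $b\in B$ and all $u\in\Gamma(X_b,F)$.
\end{lemma}

\begin{proof}
Let $K_m$ be the Fej\'er kernel on the flat torus $T^4$. It is a non-negative trigonometric polynomial of integral $1$, and $\epsilon_m=\int|y|K_m(y)\,dy\to0$, where $|y|$ is the distance from $0$. For a smooth vector valued function $h$ on $T^4$,
\[
\|h-K_m*h\|_{L^p}\le\int K_m(y)\,\|h-h(\cdot-y)\|_{L^p}\,dy\le\epsilon_m\|dh\|_{L^p}.
\]
Cover $E$ by finitely many product charts $U_l\times O_l$ over which $F$ is trivialised, with $U_l$ open in $B$ and $O_l$ open in $T^4$. Choose a partition of unity $\rho_l$ and real functions $\chi_l$, compactly supported in these charts, with $\chi_l\rho_l=\rho_l$. Set
\[
Tu=\sum_l\chi_l\,\big(K_m*(\rho_lu)\big).
\]
This has the required form, because $K_m(x-y)$ is a finite sum of products of a real function of $x$ and a real function of $y$. Moreover $u-Tu=\sum_l\chi_l(\rho_lu-K_m*(\rho_lu))$. On the compact supports, the flat $L^p$ and $L^p_1$ norms are uniformly equivalent to the given ones. So $\|u-Tu\|_{L^p}\le C_0\epsilon_m\|u\|_{L^p_1}$ with $C_0$ independent of $m$, and we take $m$ large.
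\end{proof}

\section{Construction of the equivariant map}\label{sec:map}

We apply Lemma \ref{lem:approx} twice, first to self-dual forms in order to choose the connection, and then to spinors in order to define $f$.

Take $F=\Lambda^+$, $p=1$ and $\epsilon=1/(4\sqrt{1+\kappa})$, and write the resulting operator as $T\omega=\sum_k\langle\theta_k,\omega\rangle\,\omega_k$. Multiplying the $\omega_k$ by a small constant and dividing the $\theta_k$ by it, we may assume that $\sum_k\|\omega_k\|_{L^1}^2\le\epsilon^2$ on every fibre. Use (\ref{equ:hodge}) to write $\theta_k=\Pi\theta_k+d^+\alpha_k$. For non-zero $\psi\in\Gamma(X_b,S^+)$ define
\[
t_k(\psi)=\frac{\langle d\alpha_k,q(\psi)\rangle}{\|\psi\|^2},\qquad a(\psi)=\sum_kt_k(\psi)\,\alpha_k,\qquad N(\psi)=i\,a(\psi)\cdot\psi,
\]
and put $N(0)=0$.

By (\ref{equ:q}) we have $|t_k(\psi)|\le\sqrt2\max_E|d\alpha_k|$. So $a(\psi)$ and $\nabla a(\psi)$ are bounded pointwise, independently of $\psi$. In particular $N$ is $L^2$-continuous, also at $0$. Clearly $N(z\psi)=zN(\psi)$ for $z\in\C$. In the spin case $a(j\psi)=-a(\psi)$, and therefore $N(j\psi)=jN(\psi)$.

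\begin{lemma}\label{lem:key}
There is a constant $C>0$ with the following property. Suppose that $\|\psi\|=1$ and $\Pi q(\psi)=0$, and let $\delta=\|\Dir\psi+N(\psi)\|$. Then
\[
\delta\ge1\qquad\text{and}\qquad\|N(\psi)\|_{L^2_1}\le C\delta .
\]
\end{lemma}

\begin{proof}
Abbreviate $a=a(\psi)$, $q=q(\psi)$ and $t=(t_k(\psi))_k$, so that $\delta=\|\Dir_a\psi\|$. By the definition of $a$ we have $\langle da,q\rangle=|t|^2$, and (\ref{equ:weitz}) becomes
\begin{equation}\label{equ:energy}
\|\nabla_a\psi\|^2+|t|^2\le\delta^2+\kappa .
\end{equation}
Since $\Pi q=0$, we have $\langle\theta_k,q\rangle=\langle d\alpha_k,q\rangle=t_k$. Thus $Tq=\sum_kt_k\omega_k$, and so $\|Tq\|_{L^1}\le\epsilon|t|$. By (\ref{equ:q}), $\|q\|_{L^1}=\sqrt2$ and $\|\nabla q\|_{L^1}\le2\sqrt2\|\nabla_a\psi\|$. Hence
\begin{align*}
\sqrt2&\le\|q-Tq\|_{L^1}+\|Tq\|_{L^1}\\
&\le\epsilon\big(\sqrt2+2\sqrt2\,\|\nabla_a\psi\|+|t|\big)\le\epsilon\big(\sqrt2+3\sqrt{\delta^2+\kappa}\big),
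\end{align*}
where the last step uses Cauchy-Schwarz and (\ref{equ:energy}). If $\delta<1$, the right hand side is at most $(\sqrt2+3)/4$, which is less than $\sqrt2$. So $\delta\ge1$.

Next, $\nabla\psi=\nabla_a\psi-ia\otimes\psi$, and $a$ and $\nabla a$ are uniformly bounded. The product rule and (\ref{equ:energy}) therefore give, for some constant $C_1$,
\[
\|N(\psi)\|_{L^2_1}\le C_1(1+\|\nabla_a\psi\|)\le C_1(1+\sqrt\kappa+\delta)\le C_1(2+\sqrt\kappa)\,\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:map}]
Let $\F=\C$, or $\F=\HH$ for a spin family. Apply Lemma \ref{lem:approx} with $F=S^-$, $p=2$ and $\epsilon=1/(2C)$. Write the resulting operator as $\Phi L$, where $L$ and $\Phi$ are the $\F$-linear maps
\[
Lu=\Big(\int_{X_b}\theta_k(u)\,dvol\Big)_{k=1}^n\in\F^n,\qquad\Phi w=\sum_{k=1}^nw_k\phi_k .
\]
Appending further sections $\phi_k$, with $\theta_k=0$, does not change $\Phi L$. So we may assume that (\ref{equ:index}) is onto and that its kernel
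\[
V=\{(\psi,w)\ :\ \Dir\psi+\Phi w=0\}
\]
has positive rank. Then $[V]-[\F^n]=D$. Define
\[
f:V\to\F^n\oplus H^+,\qquad f(\psi,w)=\big(w-LN(\psi),\ \Pi q(\psi)\big).
\]
This map is continuous and equivariant, by the properties of $N$ and $q$ noted above.

Suppose that $f(\psi,w)=0$. If $\psi=0$ then $w=0$. Otherwise we may rescale so that $\|\psi\|=1$, since both components of $f$ are homogeneous. Then Lemma \ref{lem:key} applies, and $\Dir\psi=-\Phi w=-\Phi LN(\psi)$. Therefore
\[
\delta=\|N(\psi)-\Phi LN(\psi)\|\le\frac1{2C}\|N(\psi)\|_{L^2_1}\le\frac\delta2,
\]
which contradicts $\delta\ge1$.
\end{proof}

\section{Cohomological and $K$-theoretic constraints}\label{sec:constraints}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f=(f_1,f_2)$ be as in Theorem \ref{thm:map}, let $r=n+d$ be the rank of $V$, and let $\pi:\mathbb{P}(V)\to B$ be the bundle of complex lines in $V$. Choose a Hermitian metric on $V$. If $v$ is a unit vector in a line $\ell$, then the linear map $\ell\to\C^n$ sending $v$ to $f_1(v)$ and the vector $f_2(v)\in H^+$ depend only on $\ell$. Thus $f$ defines a nowhere vanishing section of
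\[
\mathcal{O}(1)^{\oplus n}\oplus\pi^*H^+\longrightarrow\mathbb{P}(V).
\]

(i) Put $x=c_1(\mathcal{O}(1))$. The Euler class of this bundle vanishes, that is,
\[
x^n\,\pi^*e(H^+)=0 .
\]
Integration over the fibre satisfies $\pi_*(x^{r-1+j})=s_j(V)=s_j(D)$. This follows from the relation $\sum_k\pi^*c_k(V)x^{r-k}=0$, together with $\pi_*(x^{r-1})=1$ and $\pi_*(x^k)=0$ for $k<r-1$. If $j>-d$ then $r-1+j\ge n$, so
\[
e(H^+)s_j(D)=\pi_*\big(x^{r-1+j}\,\pi^*e(H^+)\big)=0 .
\]
If $d>0$ we may take $j=0$, which gives $e(H^+)=0$.

(ii) Our section is also a nowhere vanishing section of $\mathcal{O}(1)^{\oplus n}\oplus\pi^*H^+_\C$. Hence $y^n\,\pi^*e^K(H^+_\C)=0$, where $y=1-[\mathcal{O}(-1)]$. By the projective bundle theorem, $K^0(\mathbb{P}(V))$ is free over $K^0(B)$ with basis $1,y,\dots,y^{r-1}$. If $d>0$ then $y^n$ belongs to this basis, and so $e^K(H^+_\C)=0$.
\end{proof}

\begin{remark}
Let $B$ be a point and $b_+=0$. Then $f$ restricts to a nowhere vanishing $S^1$-equivariant map from the unit sphere of $\C^{n+d}$ to $\C^n$, and the inequality $d\le0$ is the Borsuk-Ulam theorem. Together with Elkies' characterisation of the diagonal lattice \cite{elk}, this proves Donaldson's theorem.
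\end{remark}

\section{Spin families}\label{sec:spin}

In this section $G=Pin(2)$, and $f:V\to V'\oplus H^+$ is the $G$-equivariant map of Theorem \ref{thm:map}, with $V'=\HH^n$. The quaternionic rank of $V$ is $r=n+d/2$, where $d=-\sigma(X)/8$. We write $S(V)$ for the unit sphere bundle in an invariant metric, and $\R_-$ for the sign representation of $G/S^1=\Z_2$.

\begin{proof}[Proof of Theorem \ref{thm:sw}]
We use $\Z_2$ coefficients. The fibration $\mathbb{RP}^2\to BG\to\mathbb{HP}^\infty$ gives $H^*(BG)=\Z_2[u,v]/(u^3)$, where $u=w_1(\R_-)$ and $v=w_4(\HH)$. The group $G$ acts freely on $S(V)$. The fibre of $\pi:Q=S(V)/G\to B$ is an $\mathbb{RP}^2$-bundle over $\mathbb{HP}^{r-1}$. By the Leray-Hirsch theorem, $H^*(Q)$ is free over $H^*(B)$ on the classes $u^kv^l$ with $0\le k\le2$ and $0\le l<r$.

The map $f$ defines a nowhere vanishing section of the bundle over $Q$ associated to $\HH^n\oplus(H^+\otimes\R_-)$. The top Stiefel-Whitney class of this bundle is therefore zero:
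\[
v^n\,\big(\pi^*w_{b_+}(H^+)+u\,\pi^*w_{b_+-1}(H^+)+u^2\,\pi^*w_{b_+-2}(H^+)\big)=0 .
\]
If $\sigma(X)<0$ then $n<r$, so all three coefficients vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:108}]
We recall two facts from \cite{seg}. As $G$ acts trivially on $B$, we have $K^0_G(B)=K^0(B)\otimes R(G)$. By the Thom isomorphism, for a complex $G$-bundle $W\to B$, the kernel of $K^0_G(B)\to K^0_G(S(W))$ is the ideal generated by $e^K_G(W)$.

The map $f\times f:V_\C\to V'_\C\oplus H^+_\C$ is equivariant and vanishes only on the zero section. So the Euler class of its target pulls back to zero on $S(V_\C)$, and
\begin{equation}\label{equ:gamma}
e^K_G(H^+_\C)\,e^K_G(V'_\C)=\gamma\,e^K_G(V_\C)
\end{equation}
for some $\gamma\in K^0_G(B)$.

The group $R(G)$ has a basis $1,1_-,\mu_1,\mu_2,\dots$, where $1_-=\R_-\otimes\C$ and $\mu_k$ is the $2$-dimensional representation with restriction $\xi^k+\xi^{-k}$ in $R(S^1)=\Z[\xi,\xi^{-1}]$. The characters of $1$, $1_-$ and $\mu_k$ at $j$ are $1$, $-1$ and $0$. Evaluation at $j$ thus gives a ring homomorphism $\mathrm{tr}_j:K^0_G(B)\to K^0(B)$.

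Let $W$ be a quaternionic bundle. Since $\HH\otimes_\R\C$ is the algebra of complex $2\times2$ matrices, $W_\C\cong\mu_1\otimes W$, where on the right $W$ is the underlying complex bundle with trivial action. Using the splitting principle, write $W=\bigoplus_kW_k$ as a sum of complex line bundles. Complexifications are self-dual and $\wedge^2\mu_1=1$, so
\begin{equation}\label{equ:classes}
e^K_G(W_\C)=\prod_k(1-\mu_1W_k+W_k^2),\qquad e^K_G(H^+_\C)=\sum_k(-1_-)^k\wedge^kH^+_\C .
\end{equation}
The homomorphism $\mathrm{tr}_j$ sends these classes to $\prod_k(1+W_k^2)=\wedge^*\psi^2(W)$ and $\wedge^*H^+_\C$ respectively. Applying it to (\ref{equ:gamma}) gives the required identity, with $\eta=\mathrm{tr}_j(\gamma)$.

Now suppose that $e^K(H^+_\C)=0$, and restrict (\ref{equ:gamma}) to $S^1$. The left hand side becomes zero. By (\ref{equ:classes}), $e^K_G(V_\C)$ becomes a Laurent polynomial in $\xi$ whose leading coefficient is the unit $\det V\in K^0(B)$, so it is not a zero divisor. Thus $\gamma$ restricts to zero. From the basis of $R(G)$ we see that $\gamma=\eta'(1-1_-)$ for some $\eta'\in K^0(B)$, and then $\eta=2\eta'$.
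\end{proof}

\begin{thebibliography}{99}

\bibitem{atsi} M. F. Atiyah, I. M. Singer, The index of elliptic operators. IV. \emph{Ann. of Math.} (2) \textbf{93} (1971), 119--138.

\bibitem{bar} D. Baraglia, Constraints on families of smooth 4-manifolds from Bauer-Furuta invariants. \emph{Algebr. Geom. Topol.} \textbf{21} (2021), 317--349. arXiv:1907.03949.

\bibitem{bako} D. Baraglia, H. Konno, On the Bauer-Furuta and Seiberg-Witten invariants of families of 4-manifolds. \emph{J. Topol.} \textbf{15} (2022), 505--586. arXiv:1903.01649.

\bibitem{bafu} S. Bauer, M. Furuta, A stable cohomotopy refinement of Seiberg-Witten invariants. I. \emph{Invent. Math.} \textbf{155} (2004), 1--19.

\bibitem{bry} J. Bryan, Seiberg-Witten theory and $\Z/2^p$ actions on spin 4-manifolds. \emph{Math. Res. Lett.} \textbf{5} (1998), 165--183.

\bibitem{crsi} M. C. Crabb, M. Singh, Some remarks on the parametrized Borsuk-Ulam theorem. arXiv:1711.02397.

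\bibitem{dol} A. Dold, Parametrized Borsuk-Ulam theorems. \emph{Comment. Math. Helv.} \textbf{63} (1988), 275--285.

\bibitem{don} S. K. Donaldson, An application of gauge theory to four-dimensional topology. \emph{J. Differential Geom.} \textbf{18} (1983), 279--315.

\bibitem{elk} N. D. Elkies, A characterization of the $\Z^n$ lattice. \emph{Math. Res. Lett.} \textbf{2} (1995), 321--326.

\bibitem{fur} M. Furuta, Monopole equation and the $\frac{11}{8}$-conjecture. \emph{Math. Res. Lett.} \textbf{8} (2001), 279--291.

\bibitem{kosp} K. Kodaira, D. C. Spencer, On deformations of complex analytic structures. III. \emph{Ann. of Math.} (2) \textbf{71} (1960), 43--76.

\bibitem{kon} H. Konno, Gauge theory for families. arXiv:2604.15071 (2026).

\bibitem{leb} C. LeBrun, Ricci curvature, minimal volumes, and Seiberg-Witten theory. \emph{Invent. Math.} \textbf{145} (2001), 279--316.

\bibitem{liliu} T.-J. Li, A.-K. Liu, Family Seiberg-Witten invariants and wall crossing formulas. \emph{Comm. Anal. Geom.} \textbf{9} (2001), 777--823.

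\bibitem{mor} J. W. Morgan, \emph{The Seiberg-Witten equations and applications to the topology of smooth four-manifolds}. Mathematical Notes 44, Princeton University Press, 1996.

\bibitem{seg} G. Segal, Equivariant $K$-theory. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{34} (1968), 129--151.

\bibitem{szy} M. Szymik, Characteristic cohomotopy classes for families of 4-manifolds. \emph{Forum Math.} \textbf{22} (2010), 509--523.

\bibitem{wit} E. Witten, Monopoles and four-manifolds. \emph{Math. Res. Lett.} \textbf{1} (1994), 769--796.

\end{thebibliography}

\end{document}
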